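\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\La}{\boldsymbol\Lambda}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\gE}{\gamma_E}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Multiple lepton pair production in relativistic ion collisions at arbitrary impact parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probability to produce $n$ lepton pairs in a collision of ultrarelativistic ions is governed by the mean number of pairs per unit rapidity, $A(\rho)$. In the decisive region $m\rho\sim1$ this function has been available only as a many-fold integral. We show that its Mellin transform in the lepton mass factorizes, to all orders in $Z_1\alpha$ and $Z_2\alpha$, into a single integral over products of one-ion functions. For $Z_{1,2}\alpha\ll1$ we evaluate the transform in closed form, which determines the Poisson distribution of pairs at every impact parameter. We also obtain the constants accompanying the logarithms at small and large $\rho$, and the $\rho^{-4}$ term exactly in both charges. The latter contains the leading Coulomb correction due to both ions at once.
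\end{abstract}

\section{Introduction}

In a peripheral collision of relativistic heavy ions the lowest order probability of $e^+e^-$ production can exceed one. Unitarity is restored by multiple pair production \cite{B}. Barto\v s, Gevorkyan, Kuraev and Nikolaev \cite{BGKN} summed the relevant diagrams for $\nu_i\equiv Z_i\alpha\ll1$, including the Coulomb exchanges between the ions. At impact parameter $\rho$ they found
\begin{equation}\label{poisson}
P_n(\rho)=\frac{(LA(\rho))^n}{n!}\,e^{-LA(\rho)},\qquad L=\ln\gamma_1\gamma_2 .
\end{equation}
We write $A=\nu_1^2\nu_2^2F(r)$, where $r=m\rho$ and $m$ is the lepton mass. In \cite{BGKN} and in \cite{LMS} the function $F$ was calculated analytically only for $r\gg1$, where $F\approx56(\ln r+O(1))/(9\pi^2r^2)$. The cross sections with $n\ge2$ and the unitarity corrections, however, come from $r\sim1$.

The mean multiplicity is known to all orders in $\nu_{1,2}$ as a nine-fold integral \cite{SW,BGMP}, which Baltz computed numerically \cite{Baltz}. The furthest analytic step we know of is due to Lee and Milstein \cite{LM}. Treating one ion in the Born approximation, they reduced $F$ to a five-fold integral and tabulated it. They also found the coefficient of $\ln r$ at $r\ll1$ and the leading Coulomb correction at $r\gg1$. The correction involving both ions was left undetermined and assumed to be small. Jentschura, Hencken and Serbo \cite{JHS} based their cross sections on these tables. Even in the Born approximation, their own table and that of \cite{LM} differ by up to 5\%.

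Here we calculate $F$ analytically. The main results are the factorized representation (\ref{inv}), (\ref{main}), valid for all $r$, $\nu_1$, $\nu_2$; its closed form (\ref{closed}) for $\nu_{1,2}\to0$; and the expansions (\ref{large}), (\ref{small}). As in \cite{BGKN}, the ions are point-like and only the term proportional to $L$ is kept. Feynman parameter representations of the light-by-light block go back to \cite{CW}. The way we solve a recurrence relation by analyticity is borrowed from Lee \cite{Lee}.

Section~\ref{s2} recalls the amplitude in a convenient form, and Section~\ref{s3} derives the factorization. The Born function and the probability of $n$ pairs are obtained in Section~\ref{s4}. Section~\ref{s5} treats large and small impact parameters and compares with published numbers.

\section{The amplitude and the mean multiplicity}\label{s2}

The mean number of pairs is the squared amplitude for the transition from negative to positive energy in the retarded solution of the Dirac equation \cite{BGMP}. For ultrarelativistic ions this solution is known \cite{SW}. Put $x^\pm=t\pm z$, and split the spinor into eigenvectors $\psi_{R,L}$ of $\alpha_z$. Outside the planes $x^\pm=0$,
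\[
2i\partial_+\psi_R=(\boldsymbol\sigma\vv P)\psi_L,\qquad
2i\partial_-\psi_L=(\boldsymbol\sigma\vv P)\psi_R,\qquad \vv P=(\vv p,m),
\]
where $\vv p$ is the transverse momentum. Ion 1 multiplies $\psi_R$ by $U_1$ at $x^+=0$, and ion 2 multiplies $\psi_L$ by $U_2$ at $x^-=0$. Here $U_i=|\vv x-\boldsymbol\rho_i|^{2i\nu_i}$, and up to a constant phase its Fourier transform is
\[
\tilde U_i(\vv k)=-4\pi i\nu_i\,(k^2)^{-1-i\nu_i}e^{-i\vv k\boldsymbol\rho_i}.
\]

Take the incoming wave $\psi_L\propto\exp(iEx^++iP^2x^-/4E+i\vv p\vv x)$ and follow it through the two planes, in both orders. On the forward light cone, project it on the positive energy wave with parameters $E',\vv p'$. Each order gives an elementary integral over a half-line, and the amplitude is the spin matrix
\begin{gather*}
\frac{i}{E+E'}\int\frac{d^2k}{(2\pi)^2}\tilde U_1(\vv k)\tilde U_2(\vv l)
\big[X(\vv p,\vv k)-X(\vv p+\vv l,\vv k)\big],\qquad \vv l=\vv p'-\vv p-\vv k,\\
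X(\vv p,\vv k)=\frac{\boldsymbol\sigma(\vv P+\vv k)\;\boldsymbol\sigma\vv P}{y(\vv P+\vv k)^2+\bar yP^2},\qquad y=\frac{E}{E+E'} .
\end{gather*}
Throughout, $\bar x=1-x$, $\bar y=1-y$, $a=x\bar x$ and $b=y\bar y$. The bracket vanishes at $\vv k=0$ and at $\vv l=0$, so the integral converges without screening. Multiplying the Pauli matrices gives $X(\vv p,\vv k)=1+\Psi(\vv p+y\vv k,\vv k)$, where
\[
\Psi(\vv p,\vv k)=\frac{(\bar y-y)\,\vv p\vv k-2bk^2+i\boldsymbol\sigma(\vv k\times\vv P)}{P^2+bk^2}.
\]
The measure is $dE\,dE'\,d^2p\,d^2p'/(2\pi)^6$. The integral over $\ln(E+E')$ gives $L$, and its coefficient is
\begin{multline}\label{A}
A(\rho)=\frac1{4\pi^2}\int_0^1dy\int\frac{d^2p\,d^2p'}{(2\pi)^4}\\
\times{\rm tr}\left|\int\frac{d^2k}{(2\pi)^2}\tilde U_1\tilde U_2
\big[\Psi(\vv p+y\vv k,\vv k)-\Psi(\vv p+y\vv k+\vv l,\vv k)\big]\right|^2 .
\end{multline}

\section{Factorization of the light-by-light block}\label{s3}

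Let the momenta in the conjugate amplitude be $\vv k'=\vv k-\vv q$ and $\vv l+\vv q$. The impact parameter then enters through $e^{i\vv q\boldsymbol\rho}$ only, so $F=\int d^2q\,e^{i\vv q\boldsymbol\rho}\tilde F(q)/(2\pi)^2$. The loop integral in (\ref{A}) is
\begin{align}
\Pi(\La)&=\frac12\int\frac{d^2p}{(2\pi)^2}\,{\rm tr}\,\Psi(\vv p+\La,\vv k)\Psi^\dagger(\vv p,\vv k')\nn\\
&=\frac1{4\pi}\int_0^1dx\int_0^\infty d\tau\;\mathcal N\,e^{-\tau[m^2+a\Lambda^2+b(xk^2+\bar xk'^2)]},\label{Pi}\\
\mathcal N&=\vv k\vv k'\Big(\frac{1-2b}{\tau}+m^2\Big)-a\big[\Lambda^2\,\vv k\vv k'-4b(\La\vv k)(\La\vv k')\big]\nn\\
&\quad+4b^2k^2k'^2-2b(\bar y-y)\,\La(\bar xk'^2\vv k-xk^2\vv k').\nn
\end{align}
It occurs in the combination $\Pi(y\vv q)+\Pi(-\bar y\vv q)-\Pi(-\vv l-\bar y\vv q)-\Pi(\vv l+y\vv q)$, in which the logarithmic divergence at $\tau\to0$ cancels. For each ion define the convergent average
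\[
\langle\varphi\rangle=\int\frac{d^2k}{2\pi}\,\frac{\cos[\nu\ln(k^2/k'^2)]}{k^2k'^2}
\big[\varphi(\vv k)+\varphi(\vv q-\vv k)-\varphi(0)-\varphi(\vv q)\big].
\]
The function $\Pi$ vanishes at $\vv k=0,\vv q$ and is symmetric under $\vv k\to\vv q-\vv k$. Hence
\[
\tilde F=-16\int_0^1dy\,\big\langle\langle\Pi\rangle_1\big\rangle_2 ,
\]
where the second average runs over $\boldsymbol\kappa=-\vv l$, and $\La=\boldsymbol\kappa-\bar y\vv q$.

The essential step is the substitution $c=\tau abq^2$. With $\boldsymbol\kappa'=\boldsymbol\kappa-\vv q$, the exponent in (\ref{Pi}) becomes
\[
-\frac{cm^2}{abq^2}-\frac c{q^2}\Big(\frac{k^2}{\bar x}+\frac{k'^2}{x}\Big)
-\frac c{q^2}\Big(\frac{\kappa^2}{\bar y}+\frac{\kappa'^2}{y}\Big)+c .
\]
Only the first term couples the two ions, and a Mellin transform in $m^2$ turns it into the product $a^sb^s$.

We therefore set $q^2=1$ and use the same letters $\vv k,x$ for either ion:
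\begin{gather*}
z=\frac{k^2}{\bar x}+\frac{k'^2}{x},\qquad \La=x\vv k+\bar x\vv k',\qquad
\av{\varphi}=\int_0^1dx\,a^s\langle\varphi\,e^{-cz}\rangle,\\
u=\av{\vv k\vv k'},\quad v=\av{2(\vv k\vv q)(\vv k'\vv q)-\vv k\vv k'},\quad
\beta=\av{k^2k'^2/a},\quad g=\av{a}.
\end{gather*}
These are functions of $c$, $s$ and one charge. Their index will label the ion, and a prime will denote $\partial_c$. Separating the angular structures in $\mathcal N$ gives
\begin{gather}
\int_0^\infty dm^2\,(m^2)^{s-1}\tilde F=\frac8\pi\,\Gamma(s)M(s)\,(q^2)^{s-1},\nn\\
M=-\frac12\int_0^\infty dc\,c^{-s}e^c\big\{u_1T_0+2v_1T_2+4\beta_1g_2-2(\beta_1+u_1')T_1\big\},\label{M1}
\end{gather}
where the following three functions refer to ion 2:
\begin{gather*}
T_0=\av{(1+s-2a)/c-(1-2a)\Lambda^2/a},\\
T_1=\av{(\bar x-x)\La\vv q},\qquad T_2=\av{2(\La\vv q)^2-\Lambda^2}.
\end{gather*}

Up to logarithms, all these functions decrease at least as $e^{-c}$ at large $c$. At small $c$, again up to logarithms,
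\[
u,v,T_2=O(1),\quad \beta,u'=O(1/c),\quad g=O(c),\quad cT_0,T_1=O(c+c^{{\rm Re}\,s+1}).
\]
Thus $M$ is analytic for $|{\rm Re}\,s|<1$ and grows at most as a power along vertical lines. Inverting both transforms,
\begin{equation}\label{inv}
F(r)=\frac2{\pi^2}\int\limits_{1/2-i\infty}^{1/2+i\infty}\frac{ds}{2\pi i}\,
\frac{\Gamma^2(s)}{\Gamma(1-s)}\,M(s)\Big(\frac r2\Big)^{-2s}.
\end{equation}

It remains to remove the $T_i$. With $\dot z=\partial_xz$ one has
\begin{gather*}
k^2=\bar x^2(z+x\dot z),\qquad k'^2=x^2(z-\bar x\dot z),\qquad 2\vv k\vv k'=k^2+k'^2-1,\\
\Lambda^2=a(z-1),\qquad 2\La\vv q=(\bar x-x)(z-1)+a\dot z .
\end{gather*}
Inside $\av{\dots}$ a factor $z$ acts as $-\partial_c$. A factor $\dot z$ is removed by parts in $x$. With $g_0=\av1$ this gives
\[
R\equiv\av{a(\bar x-x)\dot z}=\frac{(1+s)g_0-(6+4s)g}{c},\qquad c\av{a^2\dot z^2}=sR-2g' .
\]
Writing $V=v+u'$, we obtain by substitution
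\begin{gather*}
2u=R-g_0'-g_0+2g',\qquad \beta=g''+R'+\frac{2g'-sR}{c},\\
2V+\beta=-R-g''-2g',\qquad T_1=u+g'+2g,\qquad T_2=v-T_1+g,\\
T_0=-2u-4V-2\beta-2g''-4g'-2g+4(1+s)g/c .
\end{gather*}
Eliminating $g_0$ and $R$ from the first three relations leaves
\begin{gather}
cg''+(c-1-s)g'-(3+2s)g=S\equiv(1+s)u-cV,\label{ode}\\
cV'-(1+2s)V+(1+s)u'+c\beta'+(c-s)\beta=0.\label{syz}
\end{gather}

The integrand of (\ref{M1}) is now $c^{-s}e^c$ times
\begin{multline*}
u_1u_2+u_1(2V_2+\beta_2)+u_2(V_1+\beta_1)-v_1v_2\\
+u_1\Big(g_2''+2g_2'+g_2-\frac{2(1+s)}{c}g_2\Big)+(V_1+\beta_1)(g_2'+g_2)-(\beta_1-u_1')g_2 .
\end{multline*}
For $-1<{\rm Re}\,s<0$ we may integrate by parts without boundary terms. By (\ref{ode}) and (\ref{syz}), the second line is then equivalent to $u_1S_2/c+(1+s)g_2S_1/c^2$. Similarly, $u_1u_2+(u_1u_2)'$ is equivalent to $su_1u_2/c$. The result is
\begin{multline}\label{main}
M(s)=\int_0^\infty dc\,c^{-s-1}e^c\Big\{(1+2s)u_1u_2\\
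+c\big[u_1(v_2+\beta_2)+u_2(v_1+\beta_1)-v_1v_2\big]+\frac{1+s}{c}\,g_2S_1\Big\},
\end{multline}
with analytic continuation understood outside this strip. It is exact in both charges. The operator in (\ref{ode}) is self-adjoint with weight $c^{-s-2}e^c$, so (\ref{main}) is symmetric in the two ions, although (\ref{A}) was not manifestly so.

\section{The closed form and the probability of $n$ pairs}\label{s4}

Now let $\nu_{1,2}\to0$, and denote the limits of $M$ and $F$ by $M_0$ and $F_0$. We use the abbreviations
\begin{gather*}
B=\frac{\Gamma^2(s+1)}{\Gamma(2s+2)},\qquad G=\Gamma(-s)B,\qquad \lambda=2s+1,\qquad \zeta_n=\zeta(n),\\
D=\psi(2s+2)-\psi(s+1),\qquad H=\psi(-s)+\psi(1+s)+2\gE ,
\end{gather*}
where $\gE$ is Euler's constant.

The Fourier transform of $\vv ke^{-tk^2}/k^2$ is proportional to $\vv x(1-e^{-\vv x^2/4t})/\vv x^2$. It follows that
\[
\langle\vv k\vv k'e^{-cz}\rangle=E_1(c/x)+E_1(c/\bar x)-E_1(c),
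\]
where $E_1$ is the exponential integral. The average for $\beta$ is Gaussian. That for $v$ follows from $2(\vv k\vv q)(\vv k'\vv q)-\vv k\vv k'=(k^2+k'^2)\vv k\vv k'-2k^2k'^2$. Put
\[
w=\int_0^1dx\,a^se^{-c/x},\qquad \tilde w=\int_0^1dx\,a^sxe^{-c/x}.
\]
Then
\[
cu'=Be^{-c}-2w,\qquad cv=2\tilde w-Be^{-c},\qquad c\beta=Be^{-c},
\]
and $u=-B(\ln c+\gE+2D)+\dots$ at small $c$. Integration by parts in $x$ gives
\begin{gather}
\mathcal Dw=0,\qquad \mathcal D=c\partial_c^2+(c-s)\partial_c-\lambda,\nn\\
2(1+s)\tilde w=(1+s)w-c(w+w'),\nn\\
s\,u\big|_{s\to s-1}=2\lambda u+2w'+4w.\label{shift}
\end{gather}
In particular, (\ref{ode}) with $s\to s-1$ reads $\mathcal Dg_0=S_0\equiv2\lambda u+4w$.

Denote by $[\varphi]$ the finite part of $\int_0^\infty dc\,c^{-s-1}e^c\varphi$, in which powers and logarithms of the lower cutoff are dropped. A total derivative then contributes minus the constant term of its primitive at $c=0$. In this notation (\ref{main}) is
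\begin{equation}\label{M0}
M_0=\lambda J(s)+4[u\tilde w]-[cv^2]+(1+s)K(s+1),\qquad J=[u^2],\quad K=[g_0S_0].
\end{equation}

\paragraph{Elementary integrals.}
Integrating $e^{c-c/x-c/y}$ over $c$ produces a power of $(1-\bar x\bar y)/xy$. In $[w^2]$, $[cw'^2]$ and $[\tilde w^2/c]$ the powers of $x$ and $y$ cancel, and the integrand depends on $\bar x\bar y$ only. Together with $\mathcal Dw=0$ this yields
\begin{gather*}
[w^2]=GD,\qquad [cw'^2]=G(1-\lambda D),\qquad [cww']=G(\lambda D-1-s),\\
[cw^2]=G\big(2+2s-(3s+2)D\big),\qquad [cv^2]=-\frac{G}{1+s}\Big(2D+B-\frac3{1+s}\Big),\\
[we^{-c}]=\frac{\Gamma(-s)}{1+s},\qquad [ue^{-c}]=\frac{\Gamma(-s)}s\Big(B-\frac2{1+s}\Big).
\end{gather*}

For the integrals linear in $u$, introduce $w_\mu=\int_0^1dx\,x^\mu\bar x^se^{-c/x}$. It obeys
\[
(1+\mu+s)\,c^{-\mu-1}e^cw_\mu=(c^{-\mu}e^cw_\mu')' .
\]
One integration by parts replaces $u$ by $u'$, and the primitive $c^{-\mu}e^cw'_\mu$ contains the constant $-\Gamma(-\mu)$. To first order in $\mu-s$,
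\begin{multline}\label{mu}
[c^{s-\mu}w_\mu u]=-\frac{\Gamma(-\mu)B}{1+\mu+s}\\
\times\big\{\psi(-\mu)+\psi(1+s)+2\gE+2D+2\zeta_2(\mu-s)\big\}.
\end{multline}
The last term comes from the integral at fixed $\eta=\bar x\bar y$,
\[
\int_\eta^1\frac{d\bar x}{x\bar x}\ln\frac{\bar x(1-\eta)}{\bar x-\eta}=\zeta_2 .
\]
Using also the derivatives of $c^{-s}e^cw$ and $c^{1-s}e^cw'$, we get
\begin{gather*}
[uw]=-\frac G\lambda(H+2D),\qquad
[u\tilde w]=-\frac{G}{2(1+s)}\Big(\frac{H+2D}\lambda+2D-\frac1{1+s}\Big),\\
[cu(w'+2w)]=\Big(s-\frac12\Big)[uw]+G\Big(4D-\frac{1+7s+2s^2}{2s(1+s)}\Big).
\end{gather*}

\paragraph{The integral $J$.}
Square (\ref{shift}) and use $[cu^2]=sJ+4[uw]-2B[ue^{-c}]$. The integrals above give
\begin{equation}\label{rec}
\frac{s^2}4J(s-1)=s\lambda^2J(s)+G\Big\{9+\frac3s-(10s+3)(H+D)-\frac{2\lambda^2B}s\Big\}.
\end{equation}
For $j=J/(\Gamma(-s)B^2)$ this says
\[
j(s)+j(s-1)=\frac2{s^2}+d(s),\qquad d(s)=\frac{(10s+3)(H+D)-9-3/s}{s\lambda^2B}.
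\]
We claim that the solution is the one obtained by iteration:
\begin{equation}\label{j}
j(s)=\frac12\Big[\psi'\Big(-\frac s2\Big)-\psi'\Big(\frac{1-s}2\Big)\Big]+\sum_{n=0}^\infty(-1)^nd(s-n).
\end{equation}
The terms of this series decrease like $4^{-n}$.

To prove (\ref{j}), write $u=\int_0^1d\xi\,h(\xi)e^{-c/\xi}/\xi$ with $h(\xi)=\int_\xi^{1-\xi}a^sdx$. Then
\begin{equation}\label{Jint}
\frac{J}{\Gamma(-s)}=\int_0^1\!\!\int_0^1\frac{d\xi\,d\eta}{\xi\eta}\,h(\xi)h(\eta)\Big(\frac1\xi+\frac1\eta-1\Big)^s .
\end{equation}
This is analytic for $-2<{\rm Re}\,s<0$ and bounded on vertical lines. In the strip $-\frac54\le{\rm Re}\,s\le-\frac14$ the function $j$ is therefore analytic and polynomially bounded. Also $j(-1)=0$, since $B$ has a pole there.

The right side of (\ref{j}) is polynomially bounded in the same strip, apart from a possible double pole at $s=-\frac12$. The difference of the two sides changes sign under $s\to s+1$. By Liouville's theorem it equals $(C_1\sin\pi s+C_2\cos\pi s)/\cos^2\pi s$.

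Put $\theta=\ln\frac{1+\sqrt5}2$. The coefficient of the double pole is $1/4\pi$ times
\[
6-8\ln2+\sum_{n\ge1}\binom{2n}n\Big(-\frac1{16}\Big)^n\Big(\frac2n+\frac6{2n+1}\Big).
\]
The two elementary sums are $8\ln2-12\theta$ and $12\theta-6$, so this coefficient vanishes and $C_1=0$. At $s=-1$ the right side of (\ref{j}) is
\[
\zeta_2-\frac32\sum_{n\ge1}\frac{(-1)^{n-1}}{n^2\binom{2n}n}-\sum_{n\ge0}\frac{(-1)^n}{(2n+1)^2\binom{2n}n}.
\]
These two sums are known to equal $2\theta^2$ and $\zeta_2-3\theta^2$ \cite{Berndt}. Hence $C_2=0$ as well, and (\ref{j}) follows.

\paragraph{The integral $K$.}
Define
\[
\ell=\int_0^1dx\,a^se^{-c/x}\ln\frac cx,\qquad \mathcal E=\int_0^1dx\,a^se^{-c/x}\,{\rm Ei}\Big(\frac{c\bar x}x\Big).
\]
Up to total derivatives in $x$, direct differentiation gives
\begin{gather*}
\mathcal Du=-\lambda u-2(w'+w)-(1+s)u',\\
\mathcal D\ell=w'-(1+s)w/c,\qquad \mathcal D\mathcal E=-(1+s)Be^{-c}/c .
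\end{gather*}
The solution of $\mathcal Dg_0=S_0$ which vanishes at $c=0$ and decreases exponentially is therefore
\[
g_0=-2u-4\ell-4\gE w+2\mathcal E .
\]
We already know $[uS_0]=2\lambda J+4[uw]$ and $[wS_0]=-2GH$.

Next, $c^{-s}\ell=-\partial_\mu(c^{-\mu}w_\mu)$ at $\mu=s$, so $[\ell u]$ follows from (\ref{mu}). The same derivative gives $[\ell w]=G\psi(-s)D-\Gamma(-s)\int_0^1a^s{\rm Li}_2(x)dx$. By the reflection formula for ${\rm Li}_2$, the last integral is $\frac12B(\zeta_2-D^2+\psi'(2s+2))$. Thus
\[
[\ell S_0]=2[uw]+2G\big\{\zeta_2-\psi'(-s)-\psi(-s)H+D^2-\psi'(2s+2)\big\}.
\]

For the last term we expand Ei in its series and find
\begin{multline*}
\int_0^\infty dc\,c^{t-1}g_0=2\Gamma(t)\Big\{\frac Bt+\frac{\Gamma(s+1+t)\Gamma(s+1)}{\Gamma(2s+2+t)}
\Big(\psi(s+1)-\psi(2s+2+t)\\
-\psi(t)-\gE-\frac2t+\sum_{n\ge1}\frac{(t)_n(s+1)_n}{n\,n!\,(2s+2+t)_n}\Big)\Big\}.
\end{multline*}
The pole at $t=-s-1$ shows that $g_0$ contains the term $2\Gamma(-s)Hc^{s+1}/(1+s)$. Since $\mathcal E=B(\ln c+\gE)+\dots$ at small $c$, Green's identity for $\mathcal D$ gives
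\[
[\mathcal ES_0]=-(1+s)B\,[g_0e^{-c}/c]+2GH\Big(\frac1{1+s}-\gE\Big).
\]
Here $[g_0e^{-c}/c]$ is the constant term of the Laurent series at the same pole. It involves one new sum,
\begin{align}
\sum_{n\ge1}\frac{(-s-1)_n}{n\,n!}&\big(\psi(s+1+n)-\psi(s+1)\big)
=\int_0^1\frac{\xi^sd\xi}{1-\xi}\int_\xi^1\frac{(1-\eta)^{s+1}-1}{\eta}\,d\eta\nn\\
&=\frac32Y-\psi'(s+1)-\frac B{s+1},\qquad Y(s)=\sum_{n\ge0}\frac{B(s+n)}{s+n+1}.\label{Y}
\end{align}
The second equality holds because both sides vanish at $s\to+\infty$, and under $s\to s+1$ both change by
\[
\frac1{(s+1)^2}-\frac{B(s)}{2(s+1)}-\frac{B(s+1)}{s+2}.
\]
Consequently
\[
[\mathcal ES_0]=-2G\big\{H\big(\psi(-s)-\psi(1+s)\big)+\psi'(-s)-\psi'(1+s)+\tfrac32Y\big\}.
\]
The four pieces add up to
\begin{gather*}
K=-4\lambda J+4G\Big\{\Xi+\frac{4(H+2D)}\lambda\Big\},\\
\Xi=H^2-2D^2-\frac{\pi^2}3+\frac{\pi^2}{\sin^2\pi s}+2\psi'(2s+2)-\frac32Y .
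\end{gather*}

\paragraph{The result.}
Insert these integrals in (\ref{M0}), eliminate $J(s+1)$ by (\ref{rec}), and shift all arguments back to $s$. We obtain
\begin{align}\label{closed}
\frac{M_0(s)}{\Gamma(-s)B}={}&\frac{3s^2+6s+2}{2s+3}\,Bj+\frac{(s+2)B}{(s+1)(2s+3)}-\frac{2(s+1)}{2s+3}\,\Xi\nn\\
&-\frac{2H+2(2s+3)D}{(s+1)(2s+1)}-\frac{2(H-D)}{2s+3}-\frac{5s+6}{(s+1)^2(2s+3)} .
\end{align}
Apart from gamma and polygamma functions, this contains only the geometrically convergent series (\ref{j}) and (\ref{Y}). With (\ref{inv}) it gives $F_0(r)$, and hence the distribution (\ref{poisson}), at all impact parameters as one exponentially convergent integral.

The cross sections are $\sigma_n=\int P_n\,d^2\rho$. For $\nu_1^2\nu_2^2L\ll1$, Parseval's formula reduces the two-pair cross section to a single integral as well:
\begin{equation}\label{sig2}
\sigma_2=\frac{(\nu_1^2\nu_2^2L)^2}{m^2}\,\frac4{\pi^3}\int_{-\infty}^\infty\frac{d\tau}{\cosh\pi\tau}\,\big|M_0(\tfrac12+i\tau)\big|^2 .
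\end{equation}

\section{Large and small impact parameters}\label{s5}

We return to arbitrary charges. The behaviour at $r\gg1$ is fixed by the poles of $M$ at $s=1,2,\dots$, which come from small $c$ in (\ref{main}).

At fixed $x$ we have $e^{c-cz}=e^{-\kappa\Lambda^2}$, where now $\kappa=c/a$. Suppose that the $n$-th moment in $\Lambda^2$ of an integrand, taken over $|\La|<\Lambda_0$, equals $\varrho_n\ln\Lambda_0^2+m_n$ plus powers of $\Lambda_0$. Then its Gaussian integral has the expansion
\[
\sum_{n\ge0}\frac{(-\kappa)^n}{n!}\big[\varrho_n(\psi(n+1)-\ln\kappa)+m_n\big].
\]
The average of $k^2k'^2$ has the additional term $1/\kappa$.

To find the moments, treat $k,k',\Lambda$ as complex numbers. The average $\langle\dots\rangle$ is the real part of the integral $\int d^2k/\pi$, defined by analytic continuation in the exponents, with weight $\omega(\Lambda)\omega(\bar\Lambda)$, where $\omega=k^{-1-i\nu}k'^{-1+i\nu}$. For any polynomial $Q(\Lambda)$ there are a number $Q_1$ and a polynomial $\hat Q$ such that
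\[
Q\,\omega=\tfrac12Q_1(k+k')\,\omega+\partial_\Lambda\big[\hat Q\,(k'/k)^{i\nu}\big].
\]
Let $Q_0$ be the constant term of $\hat Q\,(k'/k)^{i\nu}$ at $\Lambda\to\infty$. The standard one-loop formula shows that the moment of $|k+k'|^2/4$ is $\ln\Lambda_0^2-2f$, where
\[
f={\rm Re}\,\psi(1+i\nu)+\gE
\]
is the Bethe--Maximon function. By Stokes' theorem, the moment of $Q(\Lambda)Q^*(\bar\Lambda)$, for any two polynomials $Q$ and $Q^*$, has
\[
\varrho=Q_1Q^*_1,\qquad m=-2fQ_1Q_1^*+Q_1Q_0^*+Q_0Q_1^* .
\]
With $\eta=i\nu$ and $\xi=x-\frac12$, all the polynomials we need are combinations of four:
\[
\begin{array}{c|cccc}
Q&1&\Lambda&kk'&\Lambda kk'\\ \hline
Q_1&0&1&-\eta&\eta^2/2-\eta\xi\\
Q_0&1/\eta&\xi/\eta&-\xi-\eta&3\eta^2/4-\xi^2-a/2
\end{array}
\]
Writing $\mathcal L=-\ln\kappa-\gE-2f$, we find
\begin{align*}
e^c\langle\vv k\vv k'e^{-cz}\rangle&=\mathcal L+\kappa\big[(a+\nu^2)\mathcal L+1-a+3\nu^2\big]\\
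&\quad+\tfrac12\kappa^2\big[(a^2+5a\nu^2-\tfrac54\nu^2+\tfrac14\nu^4)\mathcal L\\
&\qquad-\tfrac12+3a-\tfrac32a^2-\nu^2(\tfrac{21}8-\tfrac{23}2a)+\tfrac98\nu^4\big]+\dots,\\
e^c\langle{\rm Re}(kk')e^{-cz}\rangle&=-1+\kappa\big[\tfrac12\nu^2\mathcal L+\tfrac12-\tfrac32a+\tfrac54\nu^2\big]+\dots,\\
e^c\langle k^2k'^2e^{-cz}\rangle&=\kappa^{-1}-\nu^2(\mathcal L+2)\\
&\quad-\kappa\big[(a\nu^2-\tfrac14\nu^2+\tfrac14\nu^4)\mathcal L+\nu^4+\tfrac12a\nu^2\big]+\dots
\end{align*}
Integration over $x$ turns these into the expansions of $u$, $v$ and $\beta$, with beta functions as coefficients. That of $g=O(c\ln c)$ follows from (\ref{ode}). The end points $a\lesssim c$ add terms of order $c^{s+1}$, which produce no poles at ${\rm Re}\,s>0$.

Now insert the expansions in (\ref{main}), and use $\int_0^1c^{\delta-1}(-\ln c)^kdc=k!/\delta^{k+1}$. Put $N=\nu_1^2+\nu_2^2$. Up to simple poles,
\begin{align}
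M(1-\delta)&=\frac7{18}\Big[\frac1{\delta^3}+\frac{41/21-\gE-f_1-f_2}{\delta^2}\Big],\nn\\
M(2-\delta)&=\frac{30N-11}{450}\Big[\frac1{\delta^3}+\frac{47/30-\gE-f_1-f_2}{\delta^2}\Big]+\frac{39+108N}{900\,\delta^2}.\label{poles}
\end{align}
In the second line the explicit terms $\nu_i^4$ and $\nu_1^2\nu_2^2$ have cancelled among the three parts of (\ref{main}). Simple poles do not contribute to (\ref{inv}), because of the zeros of $1/\Gamma(1-s)$. Moving the contour to the right gives, for any $\epsilon>0$,
\begin{gather}
F=\frac{56}{9\pi^2r^2}\Big(\mathcal L_r+\frac{41}{42}\Big)
+\frac{32}{225\pi^2r^4}\Big[(11-30N)\mathcal L_r-\frac{529}{30}-\frac{11}2N\Big]+O(r^{-6+\epsilon}),\label{large}\\
\mathcal L_r=\ln\frac r2+\gE-\frac{f_1+f_2}2 .\nn
\end{gather}
The terms $\ln r/r^2$ and $f_i/r^2$ are those of \cite{BGKN,LMS,LM,JHS}. The constant $41/42$, familiar from Delbr\"uck scattering \cite{CW}, fixes the $O(1)$ term of \cite{BGKN}.

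The part of $F$ that depends on both charges, omitted in \cite{LM}, has no $r^{-2}$ term. It is positive at large $r$:
\begin{equation}\label{mixed}
F_{12}=\frac{32}{15\pi^2r^4}\big(\nu_1^2f_2+\nu_2^2f_1\big)+O(r^{-6+\epsilon}).
\end{equation}

For $r\ll1$ we expand the Born result (\ref{closed}) at $s=0$. The recurrence expresses $j(s)$ through $j(s-1)=\frac14J(-1)s^2+\dots$. By (\ref{Jint}),
\[
J(-1)=4\sum_{n\ge1}\frac{(1+\frac12+\dots+\frac1n)^2}{(n+1)^2}=11\zeta_4 .
\]
Expanding the left side of (\ref{Y}) in standard Euler sums gives $\frac32Y=\zeta_2-4\zeta_3s+\frac{31}4\zeta_4s^2+\dots$. All poles at $s=0$ cancel, as they must, and
\[
M_0=\Big(2\zeta_3-\frac23\Big)\big(1+(\gE-2)s\big)+\frac{67-33\zeta_2+6\zeta_3+21\zeta_4}9\,s+O(s^2).
\]
Moving the contour in (\ref{inv}) to the left,
\begin{equation}\label{small}
F_0=\frac{8(3\zeta_3-1)}{3\pi^2}\Big(\ln\frac2r-\gE\Big)+\frac{2(79-33\zeta_2-30\zeta_3+21\zeta_4)}{9\pi^2}+O(r^{2-\epsilon}).
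\end{equation}

Several checks are available.
\begin{itemize}
\item The coefficient of the logarithm in (\ref{small}) equals the $Z\alpha\to0$ limit of Eq.~(26) of \cite{LM}.
\item The triple and double poles of (\ref{closed}) at $s=1$ and $s=2$ reproduce (\ref{poles}) at $\nu_{1,2}=0$. The latter was derived without Section~\ref{s4}.
\item Eq.~(\ref{small}) reads $F_0\approx0.7042\ln(1/r)+0.3380$. It gives $2.807$ and $1.959$ at $r=0.03$ and $0.1$, where Table~2 of \cite{JHS} has $2.805$ and $1.962$. The Born column of \cite{LM} has $1.88$ at $r=0.1$. At small $r$ our result thus supports the table of \cite{JHS}.
\item For $Z_1=79$ and $\nu_2=0$, Eq.~(\ref{large}) gives $0.114$, $0.0819$ and $0.0577$ at $r=3.16$, $3.98$ and $5.01$. The gold column of \cite{LM} has $0.114$, $0.0820$ and $0.0578$.
\end{itemize}

\section*{Conclusions}

The light-by-light block between two ions factorizes after a Mellin transform in the lepton mass, to all orders in both charges. In the regime $Z_{1,2}\alpha\ll1$ of \cite{BGKN} we evaluated the transform in closed form. The Poisson distribution is thereby known analytically at all impact parameters, including those that dominate multiple pair production. For arbitrary charges we obtained the mean multiplicity at large impact parameters through order $\rho^{-4}$, together with the leading Coulomb correction due to both ions.

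Three limitations remain. The term of the multiplicity that is not enhanced by $L$ has not been calculated. For $Z_{1,2}\alpha\sim1$ and $m\rho\sim1$ our result is the integral representation (\ref{main}), not a closed form. At such charges $LA(\rho)$ is still the mean number of pairs, but the distribution receives exchange corrections \cite{BGMP}, which we have not considered.

\end{document}
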